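# Simple lattices in products of Davis complexes, by the pigeonhole principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amir and Lazarovich proved that, for infinitely many $c$ and $d$, there is a finitely presented simple uniform lattice in $\mathrm{Aut}(T_c)\times\mathrm{Aut}(X_{O_d})$. Here $T_c$ is a regular tree and $X_{O_d}$ is the Davis complex of an Odd graph. We give a short elementary proof. It needs neither a normal subgroup theorem nor a non-residually-finite group as input. Both are replaced by a pigeonhole argument that shortens elements of a normal subgroup.

## 1. Introduction

A finite graph with vertex set $S$ defines a right-angled Coxeter group $W_S$. It is generated by involutions $s\in S$, and adjacent generators commute. The *Davis complex* $X_S$ is the Cayley graph of $W_S$, with edges $\{v,vs\}$ and with all cubes filled in. A graph with $c$ vertices and no edges gives the $c$-regular tree $T_c$. The vertices of the *Odd graph* $O_d$ are the $(d-1)$-subsets of a $(2d-1)$-set, and two of them are adjacent when they are disjoint.

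**Previous work.** Burger and Mozes [BM1, BM2] constructed the first simple uniform lattices in products of trees. The main theorem of Amir and Lazarovich [AL] states that $\mathrm{Aut}(T_c)\times\mathrm{Aut}(X_{O_d})$ contains a finitely presented simple uniform lattice for infinitely many $c,d$.

Theirs is the only proof I know. It follows the Burger–Mozes strategy, surveyed in [C], of excluding infinite and finite quotients by separate methods. The recent simple lattices on $\tilde C_2$-buildings [TW, LW] are also obtained in this way. The proof in [AL] uses:

- a universal group of $X_{O_d}$, its virtual simplicity, and a local-to-global density theorem, along with their analogues for trees [BM1];
- the Bader–Shalom normal subgroup theorem [BS];
- a non-residually-finite lattice in a product of trees [R, LLM], embedded in a hyperplane stabilizer;
- the uniqueness theorem for regular CAT(0) cube complexes [L].

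**What is new.** We prove the following without any of these results.

> **Theorem.** Let $c,d$ be positive integers with $18d^4\le c\le 2^{d/6}$. There is a finitely presented group $\Lambda\le \mathrm{Aut}(T_c)\times\mathrm{Aut}(X_{O_d})$ that acts simply transitively on the vertices of $T_c\times X_{O_d}$ and has a simple subgroup $\Lambda^+$ of index $4$. In particular, $\Lambda^+$ is a finitely presented simple uniform lattice.

Such a $c$ exists for every $d\ge216$, so this implies the main theorem of [AL]. It also identifies the simple subgroup explicitly. The constants are not optimized.

The group $\Lambda$ is a product $W_AW_B$ of the two Coxeter groups. The new step is a descent. Suppose that $f\in W_B$ lies in a normal subgroup $N$. By pigeonhole, a short element $g\in W_A$ fixes the vertex $f$ of the tree, and the commutator of $g$ and $f$ lies in $N\cap W_A$. Repeating this with the factors exchanged brings us back to $N\cap W_B$. In our lattice $g$ can be taken so short that the round trip decreases length. The descent stops only when two generators coincide modulo $N$, and then $\Lambda/N$ collapses. To keep the commutators nontrivial, we first show that $\Lambda$ acts faithfully on each factor.

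**Credit.** The presentation of $\Lambda$ has the same form as those in [AL, §5]. Its action is defined by the usual recursion for automata, as in [GM]. Section 3 adapts the primitivity and subnormality arguments of [BM1, §3.3] and [AL, §4], but needs them only along a single path. I have not found the descent in the literature. A related phenomenon, that nilpotent local actions obstruct residual finiteness, appears in [CW].

**Background.** Apart from textbook facts on alternating groups, free groups and trees, we use two consequences of Tits' solution of the word problem [D, §3.4]:

- The $4$-cycles in $X_S$ are the cycles $v,vs,vst,vt$ with $s,t$ adjacent.
- A word whose consecutive letters are distinct and non-adjacent labels the unique geodesic edge path between its endpoints.

## 2. The lattice

The hypothesis forces $d>17$. Let $\Omega$ be a set of size $2d-1$, and let $A$ be the Odd graph on its $(d-1)$-subsets. Let $B$ be the graph with $c$ vertices and no edges. Thus $X_A=X_{O_d}$ and $X_B=T_c$.

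We call the elements of $A$ and $B$ *letters*, and write $s\sim t$ for adjacency. Put $\mathrm{lk}(s)=\{t:t\sim s\}$ and $\mathrm{st}(s)=\mathrm{lk}(s)\cup\{s\}$. For $a\in A$, the set $\mathrm{lk}(a)$ consists of $d$ pairwise non-adjacent letters, each obtained by deleting one point from $\Omega\setminus a$.

The group $H_A=\mathrm{Alt}(\Omega)$ acts faithfully on $A$, and $H_B=\mathrm{Alt}(B)$ acts faithfully on $B$. For $S\in\{A,B\}$ and $s\in S$, let $F_s\le H_S$ be the pointwise stabilizer of $\mathrm{st}(s)$. Then $F_a=\mathrm{Alt}(a)$ and $F_b=\mathrm{Alt}(B\setminus\{b\})$. Both alphabets have the following properties.

- **(F1)** $H_S$ is primitive on $S$.
- **(F2)** $F_s$ is nonabelian simple and fixes no letter of $S\setminus\mathrm{st}(s)$.
- **(F3)** If $s\sim t$, then $F_s\cap F_t=1$.

Only (F1) for $A$ needs comment. Suppose that an invariant equivalence relation identifies $a\ne a'$. Take $i\in a'\setminus a$ and $j\notin a\cup a'$. Some even permutation fixes $a$ and sends $a'$ to $(a'\setminus\{i\})\cup\{j\}$. So two letters differing in one point are equivalent. By invariance all such pairs are equivalent, and hence all letters are.

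### The data

A set of size $n$ has fewer than $n^4/8$ double transpositions. We attach a permutation $\pi_s$ to each letter $s$ in two steps.

1. For each $b\in B$, choose a double transposition $\pi_b$ of $\Omega$, so that every double transposition is chosen at least nine times. This is possible because $c\ge18d^4$.

2. For each double transposition $\tau$ of $B$, choose a letter $a\in A$ that contains the support of $\pi_b$ for all four letters $b$ moved by $\tau$. Use different letters for different $\tau$. Put $\pi_a=\tau$ and call $a$ *active*. For every other $a\in A$, put $\pi_a=1$.

In step 2 at most $16$ points of $a$ are prescribed. There are therefore at least $\binom{2d-17}{d-17}\ge2^{d-17}\ge c^4/8$ candidates for each $\tau$, which is enough.

Let $r<c^4/8$ be the number of active letters. Since $|A|\ge 2^{d-1}\ge c^6/2$ and $c>64d^2$, we have
$$256\,c\,d^2r<|A|<4^d. \tag{1}$$

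If $\pi_a$ moves $b$, then $\pi_b\in F_a$ by construction. Consequently, if $\pi_b$ moves $a$, then $\pi_a$ fixes $b$, which means $\pi_a\in F_b$. So for letters $s,t$ from different alphabets,
$$\pi_s(t)\ne t\ \Longrightarrow\ \pi_t\in F_s. \tag{2}$$
If $\pi_s$ moves $t$, it also moves $\pi_s(t)$. Hence, in all cases,
$$\pi_{\pi_s(t)}\text{ and }\pi_t\text{ agree on }\mathrm{st}(s). \tag{3}$$

If $a\sim a'$, then $\pi_a$ and $\pi_{a'}$ have disjoint supports by (2) and (F3), so they commute. The data therefore define homomorphisms
$$\pi:W_A\to H_B,\qquad \pi:W_B\to H_A.$$
Both are onto, since double transpositions generate these alternating groups.

Define the finitely presented group
$$\Lambda=\big\langle\, W_A*W_B\ \big|\ ba=\pi_b(a)\,\pi_a(b)\quad(a\in A,\ b\in B)\,\big\rangle .$$
Let $\Lambda^+$ be the kernel of the map $\Lambda\to(\mathbb Z/2)^2$ that counts the letters from $A$ and from $B$ modulo $2$.

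Inverting the relation gives $ab=\pi_a(b)\pi_b(a)$, so the definition is symmetric in $A$ and $B$. **Everything from here through Lemma 5 also holds with $A$ and $B$ exchanged.** The proofs are the same, apart from one check in Lemma 2, which we make for both alphabets.

**Lemma 1.** *The group $\Lambda$ acts on $X_A$, with $W_A$ acting by left multiplication and with $W_B$ as the stabilizer of the vertex $1$. The diagonal action on the vertices of $X_B\times X_A$ is simply transitive.*

*Proof.* Let each $b\in B$ act on words in $A$ by fixing the empty word and setting
$$b\cdot(au)=\pi_b(a)\,\big(\pi_a(b)\cdot u\big). \tag{4}$$
For $a'\in\mathrm{st}(a)$ and $b'\in\mathrm{st}(b)$, property (3) gives
$$b\cdot(aa'u)=\pi_b(a)\,\pi_b(a')\,\big(\pi_{a'}\pi_a(b)\cdot u\big),$$
$$b'\cdot\big(b\cdot(au)\big)=\pi_{b'}\pi_b(a)\,\big(\pi_a(b')\cdot(\pi_a(b)\cdot u)\big).$$
By the first formula, deleting a pair $aa$ or swapping a commuting pair in the input has the same effect on the output. So $b$ defines a map $W_A\to W_A$. By the second formula and induction on length, these maps satisfy the relations of $W_B$.

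The maps preserve edges, because $b\cdot(ua)$ is $b\cdot u$ followed by one letter. They are therefore automorphisms of the Cayley graph, and hence of $X_A$. With $W_A$ acting by left multiplication, (4) is exactly the remaining relation of $\Lambda$.

Thus $\Lambda$ acts on $X_A$, and by symmetry on $X_B$. In particular $W_A$ and $W_B$ embed in $\Lambda$. The relations give $\Lambda=W_AW_B=W_BW_A$. Hence the stabilizer of $1\in X_A$ is $W_B$, which is simply transitive on the vertices of $X_B$. ∎

Both complexes are locally finite. So $\Lambda$ and $\Lambda^+$ are finitely presented uniform lattices in $\mathrm{Aut}(X_B)\times\mathrm{Aut}(X_A)$. It remains to prove that $\Lambda^+$ is simple.

We use a dot for the action on vertices, and $|\cdot|$ for word length. Note that $f\cdot a=\pi(f)(a)$ for $f\in W_B$ and $a\in A$. We will often use the following observation. *If $f\in W_B$ fixes the vertex $w\in W_A$, then*
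$$w^{-1}fw\in W_B,\qquad w^{-1}fw=w^{-1}\cdot f,\qquad |w^{-1}fw|=|f|. \tag{5}$$
Indeed, $w^{-1}fw$ fixes $1\in X_A$ and sends $1\in X_B$ to $w^{-1}\cdot f$. The lengths agree because $w$ fixes $1\in X_B$.

## 3. The action on each factor is faithful

The stabilizer of a vertex $v$ of $X_A$ is $vW_Bv^{-1}$. It maps onto $H_A$ by the *local action*
$$\lambda_v(g)=\pi(v^{-1}gv),\qquad\text{which satisfies}\qquad g\cdot(vs)=v\,\lambda_v(g)(s).$$
The kernel $D_v$ of $\lambda_v$ is the pointwise stabilizer of $v$ and its neighbours. It fixes every square at $v$, so
$$\lambda_{vs}(D_v)\le F_s. \tag{6}$$

**Lemma 2.** *For distinct $s,t\in A$, the map $(\lambda_{vs},\lambda_{vt}):D_v\to F_s\times F_t$ is onto.*

*Proof.* After conjugating, we may assume $v=1$. Put $K_s=D_1\cap D_s$. We first check, on each complex, that the groups $K_s$ are not all equal.

*On $X_A$.* Take $b\ne b'$ with $\pi_b=\pi_{b'}$, so that $bb'\in D_1$. Given $b''\notin\{b,b'\}$, choose $a$ with $\pi_a(b)=b''$ and $\pi_a(b')=b'$. By (2), $\pi_b=\pi_{b'}$ fixes $a$, so $a(bb')a=b''b'$. Thus $bb'\in K_a$ if and only if $\pi_{b''}=\pi_{b'}$. This holds for some choices of $b''$ and fails for others.

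*On $X_B$.* The group $W_B$ is transitive on $A$, and by (1) some letter is inactive. So there is an inactive letter $a$ that some $\pi_b$ sends to an active letter. We have $a\in D_1$, and $bab=\pi_b(a)$ for every $b$. Thus $a\in K_b$ if and only if $\pi_b(a)$ is inactive. This fails for some $b$, and holds whenever $\pi_b$ is supported in $a$.

The stabilizer of the vertex $1$ permutes the groups $K_s$ by conjugation, in the same way as it permutes the letters. By (F1), the $K_s$ are therefore pairwise distinct. They have the same finite index in $D_1$, so $K_t\not\le K_s$. Hence
$$1\ne\lambda_s(K_t)\trianglelefteq\lambda_s(D_1)\trianglelefteq F_s.$$
The last inclusion is normal because $\lambda_s^{-1}(F_s)$ fixes the vertex $1$, and so normalizes $D_1$. By simplicity, $\lambda_s(K_t)=F_s$. Likewise $\lambda_t(K_s)=F_t$. The image thus contains both factors. ∎

**Lemma 3.** *Let $v_0,\dots,v_n$ be a geodesic edge path in $X_A$, with $n\ge1$ and $v_i=v_{i-1}s_i$. Then*
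$$\lambda_{v_n}(D_{v_0}\cap\dots\cap D_{v_{n-1}})=F_{s_n}.$$

*Proof.* We use induction on $n$. Lemma 2 covers $n\le2$, so let $n\ge3$. Write $D[i,j]=D_{v_i}\cap\dots\cap D_{v_j}$. This group fixes $v_{i-1}$ and $v_{j+1}$, so $D[i-1,j]$ and $D[i,j+1]$ are normal in it. By (6), the image in question lies in $F_{s_n}$.

*Case 1: $s_1\sim s_2$.* Put $v_1'=v_0s_2$, so that $v_1',v_2,\dots,v_n$ is also geodesic. The groups
$$Q=D_{v_1}\cap D[2,n-1],\qquad Q'=D_{v_1'}\cap D[2,n-1]$$
are normal in $D[2,n-1]$. By induction, $\lambda_{v_n}$ maps each of them onto the perfect group $F_{s_n}$. It therefore maps $[Q,Q']\le Q\cap Q'$ onto $F_{s_n}$. By (6) and (F3),
$$\lambda_{v_0}(Q\cap Q')\le F_{s_1}\cap F_{s_2}=1.$$
So $Q\cap Q'\le D[0,n-1]$, and the claim follows.

*Case 2: $s_1\notin\mathrm{st}(s_2)$.* Put $P=D[1,n-1]$. Apply the induction hypothesis to the paths $v_{n-1},\dots,v_0$ and $v_1,\dots,v_n$. It shows that $P\cap D_{v_0}$ and $P\cap D_{v_n}$ are maximal normal subgroups of $P$, with quotients $F_{s_1}$ and $F_{s_n}$. If these subgroups differ, the first maps onto $F_{s_n}$, as required. Suppose they are equal.

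By induction applied to $v_n,\dots,v_1$, we have $\lambda_{v_1}(D[2,n])=F_{s_2}$. By (F2), some $g\in D[2,n]$ sends $v_0=v_1s_1$ to a vertex $u=v_1t$ with $t\ne s_1$. Since $g$ fixes $v_1,\dots,v_n$, it normalizes $P$ and $D_{v_n}$. Conjugating the supposed equality by $g$ gives
$$P\cap D_u=P\cap D_{v_n}=P\cap D_{v_0}.$$
So the image of $P$ under $(\lambda_{v_0},\lambda_u)$ is a nontrivial subgroup of $F_{s_1}\times F_t$ that meets both factors trivially.

However, $P$ is subnormal in $D_{v_1}$, so this image is subnormal by Lemma 2. A nontrivial subnormal subgroup of a product of two nonabelian simple groups contains a factor. This is a contradiction. ∎

**Corollary 4.** *The group $\Lambda$ acts faithfully on each of $X_A$ and $X_B$. Every nontrivial element of $W_B$ is conjugate in $\Lambda$ to an element $f\in W_B$ of the same length with $\pi(f)\ne1$.*

*Proof.* The kernel of the action on $X_B$ lies in $W_A$. Let $1\ne w\in W_A$. Lemma 3, applied to a geodesic from $1$ to $w$, gives $f\in W_B$ that fixes $w$ and satisfies $\pi(f)=1\ne\pi(w^{-1}fw)$. By (5), $w^{-1}\cdot f\ne f$. So the action on $X_B$ is faithful, and by symmetry so is the action on $X_A$.

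Now let $1\neq h\in W_B$. It fixes some vertices of $X_A$ but not all, so it fixes a vertex $w$ and moves a neighbour of $w$. By (5), the element $f=w^{-1}hw$ is as required. ∎

## 4. Simplicity

**Lemma 5 (pigeonhole).** *Let $N\trianglelefteq\Lambda$ and $f\in N\cap W_B$. Let $E\subseteq A$ consist of three pairwise non-adjacent letters, at least one of which is moved by $\pi(f)$. Suppose that the $\langle E\rangle$-orbit of the vertex $f$ has fewer than $2^\ell$ elements, where $\ell$ is a positive integer. Then $N\cap W_A$ contains a nontrivial element of length at most $8\ell$.*

*Proof.* Let $q\in E$ be moved by $\pi(f)$. There are $2^\ell$ words of length $\ell+1$ in $E$ that begin with $q$ and have no two consecutive letters equal. Two of them, $u\ne v$, satisfy $u^{-1}\cdot f=v^{-1}\cdot f$. So $g=uv^{-1}$ fixes the vertex $f$.

Cancel the longest common suffix of $u$ and $v$. What remains is a word for $g$ that still begins with $q$ and has no two consecutive letters equal. It labels the unique geodesic from $1$ to $g$. Since $f$ fixes $1$ and moves $q$, it moves the vertex $g$.

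By (5) with the alphabets exchanged, $g'=f^{-1}gf=f^{-1}\cdot g$ is an element of $W_A$ with $|g'|=|g|$. We have just seen that $g'\ne g$. The commutator $g^{-1}g'$ is therefore a nontrivial element of $N\cap W_A$, of length at most $4(\ell+1)\le8\ell$. ∎

The next lemma supplies small orbits. It uses the scarcity of active letters.

**Lemma 6 (small orbits).** *Let $f\in W_B$ have length $m$, with $\pi(f)\ne1$. There are a letter $t\in A$ and an integer $0\le k\le 2rdm/|A|$ such that*

- *$\pi(f)$ moves a letter of $\mathrm{lk}(t)$, and*
- *the $\langle\mathrm{lk}(t)\rangle$-orbit of the vertex $f$ has at most $c^k$ elements.*

*Proof.* Write $f=b_1\cdots b_m$. The *trajectory* of $t\in A$ along this word is defined by $t_0=t$ and $t_i=\pi_{b_i}(t_{i-1})$. Call position $i$ *exposed* for $t$ if $\mathrm{lk}(t_{i-1})$ contains an active letter. Let $k(t)$ be the number of exposed positions.

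Let $a\in\mathrm{lk}(t)$. Its trajectory satisfies $a_i\sim t_i$ for all $i$. By the recursion (4) with the alphabets exchanged,
$$a\cdot(b_1\cdots b_m)=b_1'\cdots b_m',\qquad b_i'=\pi_{a_{i-1}}(b_i).$$
So $a$ changes the word only in exposed positions. Moreover, (3) gives $\pi_{b_i'}(t_{i-1})=\pi_{b_i}(t_{i-1})$. Thus $t$ has the same trajectory along the new word, and the same exposed positions.

Iterating, every vertex in the $\langle\mathrm{lk}(t)\rangle$-orbit of $f$ is represented by a word that agrees with $b_1\cdots b_m$ outside these positions. The orbit therefore has at most $c^{k(t)}$ elements.

It remains to choose $t$. For each $i$, the map $t\mapsto t_{i-1}$ is a bijection of $A$, and at most $rd$ letters are adjacent to an active letter. Hence $\sum_t k(t)\le rdm$. Let $\omega\in\Omega$ be a point moved by $\pi(f)$. More than half of the letters $t$ omit $\omega$, so one of these has $k(t)\le2rdm/|A|$.

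For this $t$ we have $\pi(f)\notin\mathrm{Alt}(t)=F_t$. An element of $H_A$ that fixes every letter of $\mathrm{lk}(t)$ preserves their union $\Omega\setminus t$, and so lies in $F_t$. Hence $\pi(f)$ moves a letter of $\mathrm{lk}(t)$. ∎

**Proposition 7.** *If $N\trianglelefteq\Lambda$ and $N\cap W_B\ne1$, then $N\ge\Lambda^+$.*

*Proof.* **Step 1: two letters of $A$ coincide modulo $N$.** Let $f$ be a shortest nontrivial element of $N\cap W_B$, and put $m=|f|$. By Corollary 4 we may assume $\pi(f)\ne1$. Take $t$ and $k$ from Lemma 6.

Suppose that $k\ge1$. Then $c^k<2^{ck}$. Lemma 5, with a suitable $E\subseteq\mathrm{lk}(t)$, gives a nontrivial $w\in N\cap W_A$ with $|w|\le8ck$.

Now exchange the alphabets. By Corollary 4 we may assume $\pi(w)\ne1$. The $W_B$-orbit of the vertex $w$ consists of elements of length $|w|$, so its size is at most $|A|^{8ck}<2^{16cdk}$. Apply Lemma 5 to $w$ and three letters of $B$, one of them moved by $\pi(w)$. We obtain a nontrivial element of $N\cap W_B$ of length at most
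$$128\,cdk\ \le\ \frac{256\,c\,d^2r}{|A|}\,m\ <\ m,$$
where the last inequality is (1). This contradicts the choice of $f$.

So $k=0$, and every $a\in\mathrm{lk}(t)$ fixes the vertex $f$. Choose such an $a$ that is moved by $\pi(f)$. By (5), $f^{-1}af=f^{-1}\cdot a$ is a letter different from $a$. It is congruent to $a$ modulo $N$.

**Step 2: the quotient collapses.** Write $\equiv$ for congruence modulo $N$. Let $a\equiv a'$ be letters of $A$, and let $\tau$ be a double transposition of $\Omega$. Together, $\pi_a$ and $\pi_{a'}$ move at most eight letters of $B$. So both fix some $b$ with $\pi_b=\tau$, and then
$$\tau(a)=bab\equiv ba'b=\tau(a').$$
Thus $\equiv$ is an $H_A$-invariant equivalence relation on $A$. By Step 1 and (F1), all letters of $A$ have the same image $\alpha$ in $\Lambda/N$.

For an inactive letter $a$ we have $bab=\pi_b(a)$ for all $b$, so $\alpha$ is central. The defining relations now give $b\equiv\pi_a(b)$ for all $a$ and $b$. Since $H_B$ is transitive, all letters of $B$ also have the same image. Hence $\Lambda\to\Lambda/N$ factors through $\Lambda/\Lambda^+=(\mathbb Z/2)^2$. ∎

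**Proof of the Theorem.** Let $1\ne M\trianglelefteq\Lambda^+$. Put $V=W_B\cap\Lambda^+$, which is a free group of rank $c-1$. We first show that $M\cap V\ne1$.

Take $1\ne x\in M$, and let $U$ be the stabilizer in $V$ of the vertex $x\cdot1\in X_A$. Since $X_A$ is locally finite and $V$ fixes $1$, the group $U$ has finite index in $V$. For $u\in U$ we have $x^{-1}ux\in W_B$, so
$$u^{-1}x^{-1}ux\in M\cap V.$$
Suppose all these commutators are trivial. Then $x$ centralizes $U$, which has finitely many orbits of vertices in the tree $X_B$. So $x$ has bounded displacement on $X_B$. It therefore fixes every end, and hence acts trivially on $X_B$. This contradicts Corollary 4.

The same argument applies to each of the at most four $\Lambda$-conjugates of $M$. Each of them thus meets $V$ in a nontrivial normal subgroup of $V$. In a nonabelian free group, finitely many nontrivial normal subgroups have nontrivial intersection.

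Let $N\trianglelefteq\Lambda$ be the intersection of the conjugates of $M$. We have shown that $N\cap W_B\neq1$. Proposition 7 gives $\Lambda^+\le N\le M$. So $\Lambda^+$ is simple, and the other assertions follow from Lemma 1. ∎

## References

[AL] M. Amir and N. Lazarovich, *Simple lattices in products of Davis complexes*, arXiv:2605.09493 (2026).

[BS] U. Bader and Y. Shalom, *Factor and normal subgroup theorems for lattices in products of groups*, Invent. Math. 163 (2006), 415–454.

[BM1] M. Burger and S. Mozes, *Groups acting on trees: from local to global structure*, Publ. Math. IHÉS 92 (2000), 113–150.

[BM2] M. Burger and S. Mozes, *Lattices in product of trees*, Publ. Math. IHÉS 92 (2000), 151–194.

[C] P.-E. Caprace, *Finite and infinite quotients of discrete and indiscrete groups*, in Groups St Andrews 2017 in Birmingham, LMS Lecture Note Ser. 455 (2019), 16–69.

[CW] P.-E. Caprace and P. Wesolek, *Indicability, residual finiteness, and simple subquotients of groups acting on trees*, Geom. Topol. 22 (2018), 4163–4204.

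[D] M. W. Davis, *The Geometry and Topology of Coxeter Groups*, Princeton University Press, 2008.

[GM] Y. Glasner and S. Mozes, *Automata and square complexes*, Geom. Dedicata 111 (2005), 43–64.

[L] N. Lazarovich, *On regular CAT(0) cube complexes and the simplicity of automorphism groups of rank-one CAT(0) cube complexes*, Comment. Math. Helv. 93 (2018), 33–54.

[LLM] N. Lazarovich, I. Levcovitz and A. Margolis, *Counting lattices in products of trees*, arXiv:2202.00378.

[LW] J. Lécureux and S. Witzel, *The normal subgroup theorem for lattices on two-dimensional Euclidean buildings*, arXiv:2605.06163 (2026).

[R] N. Radu, *New simple lattices in products of trees and their projections*, with an appendix by P.-E. Caprace, arXiv:1712.01091.

[TW] T. Titz Mite and S. Witzel, *Non-residually finite $\tilde C_2$-lattices*, arXiv:2509.05054 (2025).
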